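# A Logarithm per Price: Tight Prophet Inequalities between Static and Adaptive Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the prophet inequality with $k$ slots, one static threshold loses a $\Theta(\sqrt{\log k/k})$ fraction of the prophet's value, while a fully adaptive policy loses $\Theta(1/\sqrt k)$. We determine the whole trade-off between these extremes. A policy that uses $m$ thresholds in succession loses, in the worst case,
$$(1+o(1))\sqrt{\log^{(m)}k\,/\,k}$$
whenever the $m$-fold iterated logarithm $\log^{(m)}k$ diverges. This holds against the prophet, the ex-ante relaxation and the optimal online policy. Hence $\log^*k-O(1)$ thresholds are necessary and sufficient for the adaptive rate. We then show that $\log^*k+O_\delta(1)$ thresholds earn a $1-\delta/\sqrt k$ fraction of the optimal dynamic program, on every instance and for every $\delta>0$. Slightly more than $\log^*k$ thresholds therefore recover even the leading constant of the adaptive loss.

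## 1. Introduction

A decision maker with $k$ slots meets $n$ agents one at a time. Their valuations are independent, with known and possibly different distributions. Each agent must be accepted or rejected on arrival, and the aim is to maximize the expected total valuation accepted. We compare policies with three benchmarks: the optimal dynamic program $\mathsf{DP}$, the prophet $\mathsf{Proph}$ who takes the $k$ largest valuations, and the ex-ante relaxation $\mathsf{ExAnte}$.

Two classes of policies are well understood. A static threshold, which is a single posted price, guarantees $1-O(\sqrt{\log k/k})$ (Hajiaghayi et al. 2007, Chawla et al. 2024). Jiang, Ma and Zhang (2022b) proved that this rate is tight. Adaptive policies guarantee $1-O(1/\sqrt k)$ (Alaei 2014), but they may change the price after every agent.

This separation shows that adaptivity is needed, but not how much. We answer that question for every number of price changes. We also answer it against $\mathsf{DP}$, a benchmark that Jiang et al. (2022b) proposed for future work.

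### 1.1 Main Technique

Both sides of our characterization come from one recursion. If $m-1$ thresholds lose $\zeta/\sqrt k$, then $m$ thresholds lose about $\sqrt{2\log\zeta}/\sqrt k$.

*Guarded thresholds.* Set the first threshold so that $z\sqrt k$ slots are expected to remain unused. Keep it unless an alarm signals that this margin is nearly gone, which has probability about $e^{-z^2/2}$. After an alarm, switch to a policy with $m-1$ thresholds. The total loss is about $(z+\zeta e^{-z^2/2})/\sqrt k$, and optimizing $z$ gives the recursion. A late alarm is expensive, because the last few agents may carry most of the value. We design the alarm so that it almost never rings late.

*A self-similar instance.* When valuations increase over time, $m$ thresholds give at most $m$ intervals of acceptance. We choose valuations so that the end of the first interval leaves a smaller copy of the same problem.

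*Tracking the dynamic program.* We first modify the dynamic program so that it disagrees with a static threshold on only $O(\sqrt k)$ agents. We then follow it with a price that responds slowly to the difference in cumulative sales, and finish with a guarded threshold.

### 1.2 New Results

1. We find the worst-case loss of $m$ thresholds, including its leading constant, uniformly in $m$ and against all three benchmarks (Theorem 1). A single price change already replaces $\log k$ by $\log\log k$. The policy needs neither the cardinal valuations nor advance knowledge of the arrival order.
2. We show that $\log^*k+O_\delta(1)$ thresholds are within a factor $1-\delta/\sqrt k$ of $\mathsf{DP}$ on every instance (Theorem 2).

Together these locate a transition at $m=\log^*k$. The worst-case loss against $\mathsf{DP}$, multiplied by $\sqrt k$, diverges if $\log^*k-m\to\infty$ and vanishes if $m-\log^*k\to\infty$.

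### 1.3 Further Related Work

**Static and adaptive policies.** Jiang et al. (2022a) give the tight adaptive guarantee against $\mathsf{ExAnte}$. Dinev and Weinberg (2024) obtain the rate $1-O(1/\sqrt k)$ with a simple rule that compares sales with their expectation, as our alarm does. Static thresholds have also been studied in random order (Arnosti and Ma 2023), against the online optimum (Niazadeh et al. 2018), with additional IID agents (Cruz-Ossa et al. 2026), and under variance restrictions (Loiseau et al. 2026).

**Limited flexibility.** The closest work is by Perez-Salazar et al. (2022), who limit the number of thresholds in the IID problem with one slot. For many slots and non-identical distributions, we know of no earlier tight rate for any fixed $m\ge2$.

**Revenue management.** Re-optimizing at a random trigger time goes back to Reiman and Wang (2008), and infrequent re-solving is developed by Bumpensanti and Wang (2020). These papers scale up a fixed set of fares, whereas our bounds are uniform over distributions. Iterated logarithms arise for a different reason, the learning of unknown demand, in Cheung et al. (2017). Our price feedback resembles dual descent (Balseiro et al. 2023).

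## 2. Problem Classes Considered and Main Theorems

An instance $I$ has $k$ slots and agents $1,\dots,n$, who arrive in this order. Their valuations $R_i\ge0$ are independent and finitely supported. Logarithms are natural. Constants such as $C_\theta$ and $c_\theta$ are positive, depend only on their subscripts, and may change from line to line.

**Definition 1 (Ranks and Thresholds).** Let $v_1>v_2>\cdots$ be the possible valuations. Put $Q_j=\sum_i\Pr[R_i\ge v_j]$ and $Q_0=0$. If $R_i=v_j$, the *rank* $Y_i$ is drawn independently and uniformly from $(Q_{j-1},Q_j]$. Agent $i$ *passes* the threshold $q\ge0$ if $Y_i\le q$.

A threshold is thus a price together with a tie-breaking probability. For $q\le n$, the expected number of agents who pass is $q$. Define
$$\mathcal E(x)=\sum_i\mathbb E[R_i\mathbf 1\{Y_i\le x\}],\qquad \mathsf{ExAnte}(I)=\mathcal E(k).$$
The function $\mathcal E$ is concave and nondecreasing, with $\mathcal E(0)=0$. Any rule that selects $x$ agents in expectation earns at most $\mathcal E(x)$. We write $\mathcal E_t\le\mathcal E$ for the same function formed from agents $t+1,\dots,n$. By the theorem of Alaei (2014), every instance satisfies
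$$\Big(1-\frac1{\sqrt{k+3}}\Big)\mathsf{ExAnte}(I)\le\mathsf{DP}(I)\le\mathsf{Proph}(I)\le\mathsf{ExAnte}(I).\tag{1}$$

**Definition 2 ($m$-Threshold Policies).** Before each arrival, such a policy chooses a threshold using the instance, the past and its own randomness. It accepts the agent exactly when the agent passes and a slot is free. On every sample path, the threshold changes at most $m-1$ times. Let $\mathsf{ST}_m(I)$ be the best expected value of such a policy. For $\mathsf B\in\{\mathsf{DP},\mathsf{Proph},\mathsf{ExAnte}\}$, let
$$\alpha^{\mathsf B}_{k,m}=\inf_I\frac{\mathsf{ST}_m(I)}{\mathsf B(I)},$$
where $I$ ranges over instances with $k$ slots.

We call a policy *oblivious* if it uses only the rank distributions, the identities of past agents, and which of them passed.

For $x\ge1$, put $L_0(x)=x$ and $L_m(x)=\max\{1,\log L_{m-1}(x)\}$. Let $\log^*k$ be the least $m$ with $L_m(k)=1$.

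**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $k,m\ge1$ and all three benchmarks,*
$$(1-\varepsilon)\sqrt{L_m(k)}-C_\varepsilon\ \le\ \sqrt k\,\big(1-\alpha^{\mathsf B}_{k,m}\big)\ \le\ (1+\varepsilon)\sqrt{L_m(k)}+C_\varepsilon .$$
*The guarantee is attained by an oblivious policy.*

**Theorem 2.** *For every $\delta>0$ there is a constant $C_\delta$ such that, if $k\ge C_\delta$ and $m\ge\log^*k+C_\delta$, then every instance with $k$ slots satisfies*
$$\mathsf{ST}_m(I)\ge(1-\delta/\sqrt k)\,\mathsf{DP}(I).$$

**Corollary 1.** *Let $m=m(k)\ge1$ and $k\to\infty$.*

*(a) Against $\mathsf{Proph}$ and $\mathsf{ExAnte}$, the worst-case loss is $\Theta(\sqrt{L_m(k)/k})$.*

*(b) Against each benchmark, the worst-case loss is $O(1/\sqrt k)$ if and only if $m\ge\log^*k-O(1)$.*

*(c) If $m-\log^*k\to\infty$, then on any class of instances, $m$ thresholds match the tight adaptive guarantee up to $o(1/\sqrt k)$.*

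Part (a) also uses the fact that even $\mathsf{DP}$ loses $\Omega(1/\sqrt k)$ against the prophet in the worst case (Hajiaghayi et al. 2007). Part (b) uses the identity $\log^*L_m(k)=(\log^*k-m)^+$.

Sections 3 and 4 give the two sides of Theorem 1. Section 5 treats Theorem 2.

## 3. The Guarantee of $m$ Thresholds

**Definition 3 (Admissible Loss).** A number $\zeta\ge1$ is *$(k,m)$-admissible* if, for each $r\in\{1,\dots,k\}$, some oblivious $m$-threshold policy earns at least $(1-\zeta/\sqrt r)\,\mathsf{ExAnte}(I)$ on every instance with $r$ slots.

By convention, a $0$-threshold policy leaves the current threshold in force and is credited with no reward. Thus $\sqrt k$ is $(k,m)$-admissible for every $m\ge0$.

**Definition 4 (Guarded Threshold).** Suppose there are $r$ slots, and let $0\le x\le K$ with $K\ge4$. Let $f_a=\mathbf 1\{Y_a\le x\}$. Define the expected remaining demand and the *margin* by
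$$\mu_t=\sum_{a>t}\mathbb E f_a,\qquad S_t=r-\sum_{a\le t}f_a-\mu_t .$$
Put $K_i=2^{-i}K$, and choose $j$ so that $K_j\in[2,4)$. For $0\le i\le j$, let
$$t_i=\min\{t\ge0:\mu_t\le K_i\},\qquad b_i=2^{-i/4}\sqrt K .$$
The policy starts with threshold $x$. An *alarm* occurs at the first $i\in\{1,\dots,j\}$ with $S_{t_i}\le b_i$. The policy then runs a given $(m-1)$-threshold policy on the remaining agents and slots.

The required margin $b_i$ shrinks more slowly than the remaining noise $\sqrt{K_i}$. A first alarm at a late checkpoint therefore requires a very large fluctuation.

**Lemma 1.** *Let $0<\theta\le1/6$, $1\le z\le\theta\sqrt K$ and $r\ge x+z\sqrt K$. Suppose that $\zeta$ is $(r,m-1)$-admissible, and use the corresponding policy after an alarm. Then the guarded threshold earns at least*
$$\Big(1-\frac{C_\theta\,\zeta\,e^{-(1-3\theta)z^2/2}}{\sqrt K}\Big)\mathcal E(x).$$

Applying the lemma once for each threshold gives the following result.

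**Proposition 1.** *There is an absolute constant $A$ such that $A\sqrt{L_m(k)}$ is $(k,m)$-admissible for all $k\ge1$ and $m\ge0$. For $m\ge1$, so is $(1+\varepsilon)\sqrt{L_m(k)}+C_\varepsilon$.*

Both statements are proved in Appendix A. Together with (1), they give the upper bound in Theorem 1.

## 4. Tightness for Every $m$

Fix $\theta\le1/10$ with $1/\theta$ an integer. Let
$$V(x)=x^\theta+\theta^{-1}k^{\theta-1}x .$$

**Definition 5 (Increasing Instance).** There are $k/\theta$ agents. In arrival order, they have *positions* $x=k,k-\theta,\dots,\theta$. The agent at position $x$ is *active* with probability $\theta$, and then has valuation $(V(x)-V(x-\theta))/\theta$. Otherwise its valuation is zero.

Since $V$ is strictly concave, the positive valuations strictly increase over time. Also, $\mathcal E(r)=V(r)$ for every integer $r\le k$.

An *$m$-run policy* declares itself open or closed before each arrival, and is open on at most $m$ intervals. While open, it accepts active agents as long as it has slots.

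On this instance, $m$-run policies are at least as strong as $m$-threshold policies. To see this, draw each tie-breaking coin just before the arrival, and call the agent open if it would pass when active. During the life of one threshold, the open agents form a final segment. Declining agents of valuation zero only saves slots.

Let $g_m(r)\ge0$ be $V(r)$ minus the optimal value of an $m$-run policy with $r$ slots on this instance. In particular, $g_0(r)=V(r)$ and $g_m(0)=0$.

**Lemma 2.** *There are constants $A_\theta>1$ and $c_\theta$ with the following property. Let $m\ge1$, $r\le k$ and $L=L_m(r)\ge A_\theta$. Suppose that*
$$g_{m-1}(r')\ge d:=\big(L_{m-1}(r)/r\big)^{1/2-\theta}\quad\text{for all integers }r'\in[\sqrt r,r].$$
*Then*
$$g_m(r)\ge\min\Big\{V'(r)\sqrt{(1-8\theta)Lr},\ \ c_\theta\,e^{\theta L}\,r^{\theta-1/2}\Big\}.$$

The first term is the cost of opening late and leaving slots unused. The second is the cost of opening early and then needing the remaining runs.

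**Proposition 2.** *If $m\ge1$ and $L_m(k)$ is large enough in terms of $\theta$, then the increasing instance satisfies*
$$\frac{\mathsf{ST}_m(I)}{\mathsf{DP}(I)}\le1-\frac1{\sqrt k}\Big(\frac{\sqrt{(1-8\theta)L_m(k)}}{1+\theta}-1\Big).$$

The proofs are in Appendix B. Taking $\theta$ small and using (1) gives the lower bound in Theorem 1. Bounded values of $L_m(k)$ are absorbed by $C_\varepsilon$.

## 5. Matching the Dynamic Program

Fix $\delta\in(0,1]$ and let $k$ be large. We may assume $n>k$, and we normalize $\mathsf{ExAnte}(I)=k$. Put
$$s=\lceil\delta\sqrt k\rceil,\qquad k'=k-2s,\qquad f_i=\mathbf 1\{Y_i\le k'\}.$$
Let $\lambda$ be the valuation at rank $k'$. Then $0\le\lambda\le k/k'\le2$. For any decisions $a_i\in\{0,1\}$,
$$\sum_iR_ia_i=\sum_iR_if_i+\lambda\sum_i(a_i-f_i)-\sum_i|R_i-\lambda|\,|a_i-f_i|.\tag{2}$$
We say that a rule *deviates* at $i$ if $a_i\ne f_i$. The proof of Theorem 2 has three steps, with details in Appendix C.

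**First step.** The dynamic program may deviate very often on agents whose valuations are close to $\lambda$. Most of these deviations can be removed.

**Lemma 3.** *For every integer $H\ge1$ and every $\varepsilon>0$, there is an online rule $a^*$, which may exceed the capacity, with the following properties. Writing $D=\sum_i|a_i^*-f_i|$ and $W=|\sum_ia_i^*-k'|$,*
$$\mathbb EW\le\frac{2k}H+16,\qquad \mathbb ED\le\frac{4\sqrt k}\varepsilon+8H,$$
$$\mathbb E\sum_iR_ia_i^*\ge\mathsf{DP}(I)-2s-2\,\mathbb EW-8\varepsilon H .$$

**Second step.** We simulate $a^*$ and follow it with a price that rarely moves. Take $\eta\in(0,1/3]$ and an integer $\bar\ell\ge1$. Put $\rho=1/(\eta\bar\ell)$ and $w=\lfloor\eta s/\bar\ell\rfloor$. For large $k$ we have $w\ge1$.

**Definition 6 (Tracking Policy).** The policy has a level $\ell\in\{-\bar\ell,\dots,\bar\ell\}$, initially $0$. At level $0$ it sets $a_i=f_i$. At any other level it accepts when $R_i\ge\lambda+\rho\ell$. Let $\Delta_t=\sum_{i\le t}(a_i-a_i^*)$. After agent $t$:

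- the level rises by one if $\Delta_t=(\ell+1)w$ and $\ell<\bar\ell$;
- the level falls by one if $\Delta_t=(\ell-1)w$.

At level $-\bar\ell$ every agent is accepted, so $\Delta_t$ cannot decrease and the level cannot fall further.

**Lemma 4.** *Suppose the tracking policy has not run out of slots by time $t$, and has changed level $J$ times. Then $wJ\le2D$, and*
$$\sum_{i\le t}R_i(a_i-a_i^*)\ge\eta^{-1}(\Delta_t-s)^+-2s-\rho D .$$

**Third step.** We stop tracking when about $\eta k$ slots remain. For small $\eta$, a margin of $s$ slots is many standard deviations of the remaining demand. A guarded threshold then finishes with negligible loss. If the level changes too many times before this point, we finish with the policy of Proposition 1 instead.

## 6. Concluding Remarks

Each additional threshold applies one more logarithm to the worst-case loss. Shortly after $\log^*k$ thresholds, further adaptivity is worth only $o(1/\sqrt k)$ on every instance.

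Our results are asymptotic, and we have not optimized the additive constants. For $m\ge2$, we do not determine $\alpha^{\mathsf B}_{k,m}$ exactly at finite $k$. The policy of Theorem 1 observes only sales, while the policy of Theorem 2 also observes past valuations and knows the arrival order. It would be useful to know whether sales alone suffice for Theorem 2.

## Appendix A. Missing Proofs for Section 3

**Proof of Lemma 1.** The margin $S_t$ is a martingale with $S_0\ge z\sqrt K\ge b_0$. Set $t_{j+1}=n$ and $b_{j+1}=0$. For the analysis, declare an alarm at $j+1$ if there was no earlier alarm and $S_n\le0$. Let block $i$ consist of agents $t_{i-1}+1,\dots,t_i$. Write $e_a=\mathbb E[R_af_a]$, so that $\sum_ae_a=\mathcal E(x)$.

*The cost of an alarm.* Consider an alarm at $i\le j$. Since $S_0>b_i$, we have $t_i>0$. Hence
$$\mu:=\mu_{t_i}>K_i-1\ge K_{i-1}/4 .$$
Put $r'=\mu+S_{t_i}$ and
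$$\phi_i=\frac{(\mu-r')^++\zeta\sqrt\mu}{\mu}.$$
If $r'\ge1$, exactly $r'$ slots remain. The remaining instance has ex-ante value at least $\min\{1,r'/\mu\}\sum_{a>t_i}e_a$. The new policy therefore earns at least
$$\big(1-\zeta/\sqrt{r'}\big)^+\min\{1,r'/\mu\}\sum_{a>t_i}e_a\ \ge\ (1-\phi_i)\sum_{a>t_i}e_a .$$
If $r'\le0$, then $\phi_i\ge1$. We set $\phi_{j+1}=1$.

Under the first threshold, agent $a$ contributes $e_a$ times the probability that it arrives before any alarm and finds a free slot. This uses the independence of its rank from the past. If an agent in block $i$ arrives before any alarm and finds no slot, then an alarm occurs at $i$ with no slots left. In that case $\phi_i\ge1$, and the charge $\phi_i\mathcal E(x)$ covers block $i$ and all later agents. Summing over agents, the expected reward is at least
$$(1-\mathbb E\phi)\,\mathcal E(x),\qquad\text{where }\ \phi=\sum_{i=1}^{j+1}\phi_i\mathbf 1\{\text{alarm at }i\}.\tag{3}$$

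*Moments of the cost.* Let $X_i=S_{t_{i-1}}-S_{t_i}$ and $U_i=|X_i|/\sqrt{K_{i-1}}$. The variable $X_i$ is a centered sum of independent Bernoulli variables. Its variance is at most $K_{i-1}$, and $K_{i-1}\ge2$. Bernstein's inequality therefore gives $\|U_i\|_p\le C_p$ for every $p\ge1$.

At an alarm at $i$, we have $S_{t_{i-1}}\ge b_{i-1}$ and $S_{t_i}\le b_i$. Thus $X_i\ge b_{i-1}/7$ and $(-S_{t_i})^+\le X_i$. It follows that
$$\mathbf 1\{\text{alarm at }i\}\le2^{-(i-1)}(7U_i)^4,\qquad\text{and at such an alarm}\quad \phi_i\le\frac{4U_i+2\zeta}{\sqrt{K_{i-1}}}.$$
The second bound also holds for $i=j+1$, because $K_j<4$. By the triangle inequality,
$$\|\phi\|_p\le\frac\zeta{\sqrt K}\sum_{i=1}^{j+1}2^{-(i-1)/2}\big\|(4U_i+2)(7U_i)^4\big\|_p\le\frac{C_p\,\zeta}{\sqrt K}.$$

*The probability of an alarm.* Any alarm requires the margin to fall by at least $(z-1)\sqrt K$. The total variance is at most $K$, and $z\le\theta\sqrt K$. By the maximal form of Bernstein's inequality,
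$$\Pr[\text{alarm}]\le\exp\Big(-\frac{(z-1)^2}{2(1+\theta)}\Big).$$
Hölder's inequality now gives
$$\mathbb E\phi\le\|\phi\|_{1/\theta}\,\Pr[\text{alarm}]^{1-\theta}\le\frac{C_\theta\,\zeta}{\sqrt K}\,e^{-(1-3\theta)z^2/2}.$$
Substituting into (3) proves the lemma. ∎

**Proof of Proposition 1.** Let $\zeta$ be $(k,m-1)$-admissible, and let $0<\theta\le1/6$. We claim that
$$\sqrt{\frac{2\log\zeta}{1-3\theta}}+C_\theta\quad\text{is }(k,m)\text{-admissible}.\tag{4}$$

Fix $r\le k$. The number $\zeta'=\min\{\zeta,\sqrt r\}$ is $(r,m-1)$-admissible. Put
$$z=1+\sqrt{2\log\zeta'/(1-3\theta)}.$$
If $r$ is large enough in terms of $\theta$, then $z\le\theta\sqrt r$. Apply Lemma 1 with $\zeta'$, $K=r$ and $x=r-z\sqrt r$. By concavity, $\mathcal E(x)\ge(1-z/\sqrt r)\mathcal E(r)$. The reward is therefore at least $(1-(z+C_\theta)/\sqrt r)\mathcal E(r)$. For smaller $r$, the guarantee is vacuous once $C_\theta\ge\sqrt r$.

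The policy is oblivious, since $\mu_t$ depends only on the rank distributions of the agents who have not yet arrived. This proves (4).

We now induct on $m$. For $m=0$, the number $A\sqrt k$ is admissible for any $A\ge1$. For the inductive step, apply (4) with $\theta=1/6$ and $\zeta=A\sqrt{L_{m-1}(k)}$. The resulting admissible number is at most
$$\sqrt{2L_m(k)}+2\sqrt{\log A}+C_{1/6}.$$
This is at most $A\sqrt{L_m(k)}$ for a sufficiently large absolute constant $A$.

Finally, apply (4) to the same $\zeta$ with a general $\theta$. It shows that $\sqrt{(L_m(k)+2\log A)/(1-3\theta)}+C_\theta$ is admissible. Taking $\theta$ small proves the second claim. ∎

## Appendix B. Missing Proofs for Section 4

We use the inequality of Slud (1977). If $p\le1/4$ and $b$ is an integer with $Np\le b\le N$, then
$$\Pr[\mathrm{Bin}(N,p)\ge b]\ge\Pr\Big[\mathcal N(0,1)\ge\frac{b-Np}{\sqrt{Np(1-p)}}\Big].$$

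**Proof of Lemma 2.** Put $z=\sqrt{(1-8\theta)L}$. We have $r\ge e^{A_\theta}$ and $z\le\sqrt{\log r}$. Also,
$$d=e^{(1/2-\theta)L}r^{\theta-1/2}\le1 .$$
Each estimate below holds once $A_\theta$ is large enough.

*Reduction to the first run.* Take an optimal $m$-run policy with $r$ slots. What it observes before opening is independent of the future. We may therefore assume that it first opens at a deterministic position $x_0$, with $x_0=0$ if it never opens.

Stop when the policy closes, uses its last slot, or reaches the end of the agents. Let $x$ be the position of the next agent at that moment, with $x=0$ at the end. Let $r'$ be the number of free slots, and put $\sigma=r'-x$.

By optional stopping, $\mathbb E\sigma=r-x_0$, and the first run earns $V(x_0)-\mathbb EV(x)$ in expectation. The conditional expected reward afterwards is at most
$$\min\{V(x),\ V(r')-g_{m-1}(r')\}.$$

Let $\kappa=V'(r)$ and
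$$\Phi(y)=V(y)-\kappa y=y^\theta-\theta r^{\theta-1}y .$$
This function is concave and is maximized at $y=r$. Combining the preceding facts gives
$$g_m(r)\ge\Phi(r)-\Phi(x_0)+\mathbb E\max\{\kappa\sigma,\ \Phi(x)-\Phi(r')+g_{m-1}(r')\}.$$
We always have $\Phi(r)\ge\Phi(x_0)$. When $x>r$, we also have $\Phi(x)\ge\Phi(x_0)$. Consequently $g_m(r)\ge\mathbb EZ$, where
$$Z=\max\{\kappa\sigma,\ \Phi(x\wedge r)-\Phi(r')+g_{m-1}(r')\}.$$
Moreover $Z\ge0$, because $\sigma\le0$ implies $r'\le x\wedge r$.

If $r-x_0\ge z\sqrt r$, then $\mathbb EZ\ge\kappa z\sqrt r$, and we are done. From now on assume that
$$x_1:=x_0\wedge r>r-z\sqrt r .$$

*An event of high demand.* For a multiple $y$ of $\theta$ in $[0,x_1]$, let $M(y)$ be the number of active agents with positions in $(y,x_1]$, minus $x_1-y$. Put $y_0=\lceil\theta r\rceil$. Let $\mathcal A$ be the intersection of three events:

1. $M(y)\ge-2\sqrt r$ for all $y\in[y_0,x_1]$;
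2. $M(y_0)\ge(z+3)\sqrt r$;
3. $M(y)-M(y_0)\ge-2\sqrt r$ for all $y\le y_0$.

The first and third events each have probability at least $3/4$, by Kolmogorov's inequality. The variance of $M(y_0)$ is at least $(1-3\theta)r$. By Slud's inequality, the second event has probability at least
$$\Pr\big[\mathcal N(0,1)\ge(z+4)/\sqrt{1-3\theta}\,\big].$$
All three events are increasing in the independent activity indicators. Harris's inequality therefore gives
$$\Pr[\mathcal A]\ge c_\theta\exp\Big(-\frac{z^2}{2(1-4\theta)}\Big)\ge c_\theta\,e^{-(1/2-2\theta)L}.\tag{5}$$

*Every stopping point is costly on $\mathcal A$.* If $x\le x_1$, then $\sigma\le z\sqrt r-M(x)$. If $x>x_1$, then $x>r$ and so $\sigma\le0$. Thus, on $\mathcal A$,
$$\sigma\le(z+2)\sqrt r\ \text{ always},\qquad \sigma\le-\sqrt r\ \text{ if }x\le y_0 .$$

First suppose $r'<\sqrt r$. Then $x\wedge r\ge r'+\sqrt r$, either because $\sigma\le-\sqrt r$ or because $x>y_0\ge2\sqrt r$. By concavity and monotonicity of $\Phi$ on $[0,r]$,
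$$Z\ge\Phi(2\sqrt r)-\Phi(\sqrt r)=(2^\theta-1)r^{\theta/2}-\theta r^{\theta-1/2}\ge1\ge d .$$

Next suppose $r'\ge\sqrt r$, so that $g_{m-1}(r')\ge d$. If $\sigma\le0$, then $Z\ge d$. If $\sigma>0$, then $\theta r<x<r$, and
$$\Phi(r')-\Phi(x)\le\Phi'(\theta r)\,\sigma\le(z+2)r^{\theta-1/2}\le d/2 .$$

Hence $Z\ge d/2$ throughout $\mathcal A$. Since $Z\ge0$ everywhere, (5) yields $\mathbb EZ\ge c_\theta e^{\theta L}r^{\theta-1/2}$. ∎

**Proof of Proposition 2.** Enlarge $A_\theta$ so that, for all $L\ge A_\theta$,
$$\theta\sqrt{(1-8\theta)L}\ge L^{1/2-\theta}\qquad\text{and}\qquad c_\theta e^{\theta L}\ge\sqrt L/\theta .\tag{6}$$
We show by induction on $m$ that
$$g_m(r)\ge\big(L_m(r)/r\big)^{1/2-\theta}\quad\text{whenever }1\le r\le k\text{ and }L_m(r)\ge A_\theta.\tag{7}$$
For $m=0$, this says $V(r)\ge1$, which is true.

Let $m\ge1$, $L=L_m(r)\ge A_\theta$ and $r'\in[\sqrt r,r]$. Two facts follow by induction from the definition of $L_j$:

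- $L_j(y)/y$ is nonincreasing in $y$;
- $L_j(\sqrt y)\ge L_j(y)/2$ for $j\ge1$.

Since $L_{m-1}(r)=e^L$, the second fact, or a direct calculation when $m=1$, gives
$$L_{m-1}(r')\ge\min\{e^{L/2},e^L/2\}\ge A_\theta .$$
The induction hypothesis therefore applies to $r'$. By the first fact, it gives $g_{m-1}(r')\ge(L_{m-1}(r)/r)^{1/2-\theta}$. So Lemma 2 applies. Using $V'(r)\ge\theta r^{\theta-1}$ and (6), we obtain (7).

Now apply Lemma 2 at $r=k$, with $L=L_m(k)$. Here $V'(k)\ge k^{\theta-1}/\theta$ and $V(k)=(1+\theta)k^\theta/\theta$. By (6),
$$\mathsf{ExAnte}(I)-\mathsf{ST}_m(I)\ge g_m(k)\ge\frac{\sqrt{(1-8\theta)L}}{(1+\theta)\sqrt k}\,\mathsf{ExAnte}(I).$$
By (1), $0\le\mathsf{ExAnte}(I)-\mathsf{DP}(I)\le\mathsf{ExAnte}(I)/\sqrt k$. Subtracting and dividing by $\mathsf{DP}(I)$ proves the claim. ∎

## Appendix C. Missing Proofs for Section 5

**Proof of Lemma 3.** *A rule that accepts exactly $k'$ agents.* Choose $k'$ of the $k$ slots uniformly at random. Simulate the dynamic program and keep the agents it places in those slots. Once the number of remaining agents equals the unfilled part of the quota $k'$, accept all of them.

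This defines an online rule $a^0$ that accepts exactly $k'$ agents. It earns at least $(k'/k)\mathsf{DP}(I)\ge\mathsf{DP}(I)-2s$. By (1) and (2),
$$\mathbb E\sum_i|R_i-\lambda|\,|a_i^0-f_i|\le k-\mathsf{DP}(I)+2s\le4\sqrt k .\tag{8}$$

*Definition of $a^*$.* Call agent $i$ *marginal* if $|R_i-\lambda|\le\varepsilon$. Let $T^+$ be the largest index such that the expected number of marginal agents $i\ge T^+$ with $f_i=0$ is at least $3H$. Put $T^+=1$ if there is no such index. In either case, this expected number is at most $3H+1$.

Call agent $i$ *eligible up* if $f_i=0$ and one of the following holds:

- $i$ is marginal and $i\ge T^+$;
- $i$ is not marginal and $a^0$ deviates at $i$.

Define $T^-$ and *eligible down* in the same way, with $f_i=1$.

Let $N_t^0=\sum_{i\le t}(a_i^0-f_i)$, and let $\hat N_t$ be its projection onto $[-H,H]$. Write $N_t^*=\sum_{i\le t}(a_i^*-f_i)$. The rule $a^*$ deviates at $t$ in exactly two cases:

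- $t$ is eligible up and $N^*_{t-1}<\hat N_t$;
- $t$ is eligible down and $N^*_{t-1}>\hat N_t$.

This rule is online, and $|N_t^*|\le H$ for all $t$. Also $W=|N_n^*-N_n^0|$.

*The final counts usually agree.* Let $\mathcal G$ be the following event. If $T^+>1$, at least $2H$ marginal agents are eligible up; and if $T^->1$, at least $2H$ marginal agents are eligible down. By Chebyshev's inequality, $\Pr[\mathcal G^c]\le8/H$.

We claim that $N_n^*=\hat N_n$ on $\mathcal G$. Suppose that $N_n^*<\hat N_n$; the other case is symmetric. Let $t_0\ge0$ be the last time with $N^*_{t_0}\ge\hat N_{t_0}$. After $t_0$, the process $N^*$ never moves down, and it moves up at every agent who is eligible up. There are two possibilities.

- If $t_0+1\ge T^+$, every later upward move of $\hat N$ occurs at an agent who is eligible up. So $N_n^*\ge\hat N_n$.
- If $t_0+1<T^+$, then $N^*$ moves up at least $2H$ times after $t_0$. So $N_n^*\ge H\ge\hat N_n$.

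Both conclusions are contradictions, which proves the claim.

The variable $N_n^0=k'-\sum_if_i$ has mean zero and variance at most $k$. Therefore
$$\mathbb EW\le2\,\mathbb E\big[|N_n^0|\,\mathbf 1\{|N_n^0|>H\}\big]+2H\Pr[\mathcal G^c]\le2k/H+16 .$$

*Deviations and value.* Every non-marginal deviation of $a^*$ is also a deviation of $a^0$. By (8), there are at most $4\sqrt k/\varepsilon$ of these in expectation. The expected number of marginal deviations is at most $6H+2\le8H$. This proves the bound on $\mathbb ED$.

Finally, compare (2) for $a^*$ and $a^0$. The second terms differ by at most $\lambda W\le2W$. The expected last sum for $a^*$ exceeds that for $a^0$ by at most $8\varepsilon H$. This proves the bound on the value. ∎

**Proof of Lemma 4.** Let $\ell_i$ be the level after agent $i$ has been processed. By construction:

- $\ell_i>0$ implies $\Delta_i>0$, and $\ell_i<0$ implies $\Delta_i<0$;
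- $\Delta_i\ge-\bar\ell w$;
- $\Delta_i\ge\bar\ell w$ implies $\ell_i=\bar\ell$.

At a positive level the policy deviates only by rejecting, and at a negative level only by accepting. Each of its own deviations thus moves $\Delta$ toward zero:
$$|\Delta_i|\le|\Delta_{i-1}|-|a_i-f_i|+|a_i^*-f_i| .$$
Summing gives $\sum_{i\le t}|a_i-f_i|\le D$. The total variation of $\Delta$ is therefore at most $2D$. Each level change requires a net movement of $w$, so $wJ\le2D$.

The policy accepts valuations above its current price and rejects those below it. Hence
$$R_i(a_i-a_i^*)\ge(\lambda+\rho\ell_{i-1})(\Delta_i-\Delta_{i-1}).$$
At a level change we have $\Delta_i=w\ell_i$ and $2(\ell_i-\ell_{i-1})\ell_i=\ell_i^2-\ell_{i-1}^2+1$. Summation by parts gives
$$\sum_{i\le t}R_i(a_i-a_i^*)\ge\lambda\Delta_t+\rho\ell_t\Delta_t-\tfrac12\rho w\,(\ell_t^2+J).$$
Since $\bar\ell w\le\eta s$ and $\rho\bar\ell=1/\eta$, the terms on the right satisfy
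$$\lambda\Delta_t\ge-s,\qquad \rho\ell_t\Delta_t\ge\eta^{-1}(\Delta_t-s)^+,\qquad \tfrac12\rho w\ell_t^2\le s,\qquad \tfrac12\rho wJ\le\rho D .$$
This proves the lemma. ∎

**Proof of Theorem 2.** *Parameters.* We choose $\eta,h,\varepsilon,\bar\ell,B$ in this order, depending only on $\delta$. We then take $k$ large. Let $A$ be the constant of Proposition 1, and let $C$ be the constant of Lemma 1 for $\theta=1/6$.

1. Choose $\eta\le\delta^2/3$ so that $CA\,\eta^{-1/2}e^{-\delta^2/(8\eta)}\le\delta$.
2. Put $h=8/(\eta\delta)$, $H=\lceil h\sqrt k\rceil$ and $\varepsilon=\delta/(16h)$. By Lemma 3,
$$(2+\eta^{-1})\,\mathbb EW\le\delta\sqrt k,\qquad 8\varepsilon H\le\delta\sqrt k,\qquad \mathbb ED\le(4/\varepsilon+16h)\sqrt k .$$
3. Choose $\bar\ell$ so that $\rho\,(4/\varepsilon+16h)\le\delta$. Then $\rho\,\mathbb ED\le\delta\sqrt k$. Also $w\ge c_\delta\sqrt k$, so $2\,\mathbb ED/w$ is bounded in terms of $\delta$.
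4. Choose an integer $B$ so that $2\,\mathbb ED/(wB)\le\delta\sqrt\eta/A$.

*The policy.* Run the tracking policy until the first time $\tau$ at which one of the following occurs:

(i) exactly $\lceil\eta k\rceil+s$ slots remain;

(ii) the level has changed $B$ times;

(iii) no agents remain.

Let $r$ be the number of free slots at time $\tau$. Then $\eta k\le r-s\le k$.

In case (i), finish with a guarded threshold on the remaining agents. Use $x=K=r-s$ and $z=s/\sqrt K$, together with the $(k,\log^*k)$-admissible number $A$. We have $z^2\ge\delta^2/(2\eta)\ge1$, and $z\le\sqrt K/6$ for large $k$. Since $\mathcal E_\tau(r-s)\le k$, Lemma 1 and the choice of $\eta$ give a conditional reward of at least
$$\mathcal E_\tau(r-s)-\delta\sqrt k .$$

If (ii) occurs without (i), finish with the $(\log^*k)$-threshold policy of Proposition 1. It earns at least $\mathcal E_\tau(r-s)-A\sqrt{k/\eta}$. By Lemma 4 and Markov's inequality, this case has probability at most $\delta\sqrt\eta/A$.

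In case (iii), $\mathcal E_\tau=0$.

The policy uses at most $\log^*k+B+2$ thresholds. Its expected reward after $\tau$ is at least
$$\mathbb E\,\mathcal E_\tau(r-s)-2\delta\sqrt k .\tag{9}$$

*Comparison with $a^*$.* By time $\tau$, the rule $a^*$ has accepted $k-r-\Delta_\tau$ agents. It accepts at most $k'+W$ in total. It therefore accepts at most
$$(r-s)+(\Delta_\tau-s)+W$$
agents after $\tau$.

By concavity, the slope of $\mathcal E_\tau$ to the right of $r-s$ is at most $\mathcal E_\tau(r-s)/(r-s)\le1/\eta$. Condition on the history at $\tau$ and apply the ex-ante bound to the remaining agents. This gives
$$\mathbb E\sum_{i>\tau}R_ia_i^*\le\mathbb E\,\mathcal E_\tau(r-s)+\eta^{-1}\mathbb E(\Delta_\tau-s)^++\eta^{-1}\mathbb EW .\tag{10}$$

Now combine (9), (10) and Lemma 4 at $t=\tau$. The terms involving $(\Delta_\tau-s)^+$ cancel. The policy earns at least
$$\mathbb E\sum_iR_ia_i^*-2s-\rho\,\mathbb ED-\eta^{-1}\mathbb EW-2\delta\sqrt k .$$
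By Lemma 3 and the choice of parameters, this is at least
$$\mathsf{DP}(I)-4s-5\delta\sqrt k\ \ge\ \mathsf{DP}(I)-10\delta\sqrt k .$$
Finally, (1) gives $\mathsf{DP}(I)\ge k/2$. The policy thus earns at least $(1-20\delta/\sqrt k)\,\mathsf{DP}(I)$. Replacing $\delta$ by $\delta/20$ completes the proof. ∎
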